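\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\can}{{}^{\omega}2}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\vtl}{\vartriangleleft}
\newcommand{\vare}{\varepsilon}
\newcommand{\rk}{{\rm rk}}
\newcommand{\ndrk}{{\rm ndrk}_\iota}
\newcommand{\NPr}{{\rm NPr}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\bM}{{\mathbf M}_{T,\iota}}
\newcommand{\bmm}{{\mathbf m}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bbM}{{\mathbb M}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
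\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Overlapping translations: rank and chain condition]{Overlapping
translations: the exact rank and the exact chain condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<\vare<\omega_1$ and $2\leq\iota<\omega$, Ros{\l}anowski and Shelah
found a $\Sigma^0_2$ subset of $\can$, of non-disjointness rank between
$\vare$ and $\omega\cdot(\vare+2)+2$, for which a ccc forcing adds
$\aleph_\vare$ translations that pairwise share at least $2\iota$ points. We
obtain rank exactly $\vare$, and our forcing is $\sigma$--linked whenever the
continuum is at least $\aleph_\vare$. The rank and the number of translations
can be controlled separately, for all $\iota$ at once, which solves two of
their problems. The chain condition is optimal: after a finite support
iteration of $\sigma$--3--linked forcings over GCH, every Borel set with
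$\aleph_3$ such translations has a perfect set of them.
\end{abstract}

\maketitle

\section{Introduction}
A Borel graph on the Cantor space may have large cliques and no perfect
clique. Shelah \cite{Sh:522} measured this phenomenon by a rank on models, and
by the associated properties $\NPr^\vare(\lambda)$ of cardinals (see
Definition \ref{rkdef}). Under Martin's Axiom he obtained Borel graphs with
exact thresholds for the sizes of cliques \cite[Section 3]{Sh:522}. He also
showed that after adding Cohen or random reals to a model of CH, a clique of
size $\aleph_2$ yields a perfect one. Kubi\'s and Shelah \cite{KbSh:802} then
built, in ZFC, $\sigma$--compact graphs of any prescribed countable rank, to
which large cliques can be added by ccc forcing.

Less is known about graphs that come from translations. For $B\subseteq\can$
and $2\leq\iota<\omega$, call $Y\subseteq\can$ an {\em $\iota$--family for
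$B$\/} if
\[|(B+\rho)\cap(B+\rho')|\geq 2\iota\quad\mbox{for all distinct }
\rho,\rho'\in Y.\]
Continuing \cite{RoRy18,RoSh:1138}, Ros{\l}anowski and Shelah studied such
families by means of the non-disjointness rank $\ndrk$. This rank is countable
exactly when there is no perfect $\iota$--family. Their Theorems 3.10 and 4.4
in \cite{RoSh:1170} give the following.
\begin{quotation}
For $0<\vare<\omega_1$ and $2\leq\iota<\omega$ there is a sequence $\bar T$ of
trees with $\vare\leq\ndrk(\bar T)\leq\omega\cdot(\vare+2)+2$ such that,
whenever $\NPr^\vare(\lambda)$ holds (e.g., for $\lambda=\aleph_\vare$), a ccc
forcing adds an $\iota$--family of size $\lambda$ for $\bigcup_m\lim(T_m)$.
\end{quotation}
Their later papers deal with Abelian Polish groups \cite{RoSh:1187} and with
uncountable intersections \cite{RoSh:1240}. In both, the set itself is added
by forcing.

We sharpen the quoted theorem in two directions. The first concerns the rank
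(Theorem \ref{main}).
\begin{quotation}
There is a tree $T$ with $\ndrk(T)=\vare$ such that $\NPr^\vare(\lambda)$ is
sufficient for forcing an $\iota$--family of size $\lambda$ for $\lim(T)$, and
is necessary for the existence of one.
\end{quotation}
In fact one tree can have any non-increasing sequence of nonzero countable
ranks $\vare_\iota$, while its $\iota$--families are governed by
$\NPr^{\delta_\iota}$ for any non-increasing sequence
$\delta_\iota\leq\vare_\iota$. This solves Problems 5.5 and 5.6 of
\cite{RoSh:1170}. In that paper the forcing is derived from a ``controlled
amalgamation property'' of $\bar T$. We construct the forcing directly, and
make no claim about that property.

The second direction concerns the chain condition. Our forcing is
$\sigma$--linked when $\lambda\leq\con$, and we determine what stronger
linkedness allows. Start with ${\mathbf V}={\mathbf L}$ and iterate with
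finite support. The $\iota$--families that can be obtained for Borel sets with
no perfect $\iota$--family have the following sizes (Corollary \ref{three}).
\begin{center}
\begin{tabular}{l|l}
iterands & sizes\\ \hline
$\sigma$--linked & every $\aleph_\alpha$, $\alpha<\omega_1$, occurs\\
$\sigma$--$n$--linked for one fixed $n\geq3$ & the maximum is $\aleph_2$\\
$\sigma$--$n$--linked for all $n$ & the maximum is $\aleph_1$
\end{tabular}
\end{center}
The two upper bounds need only GCH in the ground model, and they hold for all
analytic graphs (Theorem \ref{iter}). They extend Shelah's result on Cohen
reals.

Several tools are borrowed. Coding a rank by its witnesses and forcing cliques
with finite approximations go back to \cite{Sh:522}, and the graph of Section
3 is a relative of the universal colorings of \cite{KbSh:802}. Building $B$
from sums of independent vectors follows \cite{RoRy18,RoSh:1170}. What makes
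the rank exact is that the different witnesses for an overlap agree up to a
level at which the relevant combinatorial data are already visible. Section 5
uses end-homogeneous sequences, as in the proof of the Erd\H{o}s--Rado theorem.
\bigskip

\noindent{\bf Notation}:
\begin{enumerate}
\item Tuples are finite, nonempty and without repetitions. The result of
replacing $a_i$ by $b$ in $\bar a$ is $\bar a[i/b]$. We write
$u^{\langle2\rangle}$ for the set of ordered pairs of distinct elements of
$u$, and $\vtl$ for ``is a proper initial segment of''.
\item We treat $\can$ as a vector space over the two-element field. The set of
infinite branches of a tree $T$ is $\lim(T)$.
\item Larger forcing conditions are stronger, and names are dotted. A set of
conditions is {\em $n$--linked\/} if any $n$ of its members have a common
upper bound. A forcing is {\em $\sigma$--$n$--linked\/} if it is a countable
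union of such sets, and {\em $\sigma$--linked\/} means $\sigma$--2--linked.
\item We use the Hewitt--Marczewski--Pondiczery theorem in this form:
\begin{enumerate}
\item[$(*)$] if $|X|\leq\con$, then the finite partial functions from $X$ to a
countable set can be divided into countably many families of pairwise
compatible functions.
\end{enumerate}
\end{enumerate}

\section{Ranks and colored sets}

\subsection{The splitting rank}
\begin{definition}[{\cite[Definitions 2.1--2.3]{RoSh:1170}}]
\label{rkdef}
Let $\bbM$ be a model with universe $\lambda$ and a countable vocabulary, and
let a tuple $\bar a$ enumerate $w\subseteq\lambda$. Below, $\theta$ ranges over
the quantifier free formulas true of $\bar a$, and $i<|w|$.
\begin{itemize}
\item $\rk(w)\geq0$ if all the sets $\{b:\bbM\models\theta(\bar a[i/b])\}$ are
uncountable.
\item $\rk(w)\geq\zeta+1$ if for all $\theta,i$ there is $b\notin w$ with
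$\bbM\models\theta(\bar a[i/b])$ and $\rk(w\cup\{b\})\geq\zeta$.
\item For limit $\zeta$, $\rk(w)\geq\zeta$ if $\rk(w)\geq\xi$ for all
$\xi<\zeta$.
\end{itemize}
If $\rk(w)\geq0$ fails, then $\rk(w)=-1$. The statement $\NPr^\delta(\lambda)$
says that in some such model $1+\rk(w)\leq\delta$ for all $w$.
\end{definition}

The rank does not increase when $w$ grows, and $\NPr^\delta(\aleph_\delta)$
holds for all $\delta<\omega_1$ \cite[Section 2.1]{RoSh:1170}. We restate
$\NPr^\delta$ as a condition on finite sets.

\begin{definition}
A {\em colored set\/} is a set with a function assigning a color to each of
its tuples. An {\em embedding\/} is an injection that preserves colors. A {\em
hereditary class\/} is a class $\cK$ of nonempty finite colored sets, with
colors from a fixed countable set, which is nonempty and closed under
isomorphisms and nonempty subsets. A {\em $\cK$--set\/} is a colored set all
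of whose nonempty finite subsets are in $\cK$.
\end{definition}

\begin{definition}
Consider colored sets in which tuples of length 1 have color $0$, and each
longer tuple $\bar a$ has a color $(r,i,j)$, where $r=r(\bar a)$ is an
ordinal, $i$ is a position in $\bar a$, and $j<\omega$. We require:
\begin{enumerate}
\item[$(\odot)$] if $\bar a$ has color $(r,i,j)$, $b$ does not occur in
$\bar a$, and $\bar a[i/b]$ has the same color, then $r(\bar a\conc b)<r$.
\end{enumerate}
For countable $\delta$ and $\vare$ we define two hereditary classes of such
sets.
\begin{enumerate}
\item $A\in\cN_\delta$ if all the values $r(\bar a)$ in $A$ are below $\delta$.
\item $A\in\cD_\vare$ if there are ordinals
$\vare=\gamma_2>\gamma_3>\ldots>\gamma_{|A|}$ such that every tuple of length
$n\geq2$ has color $(\gamma_n,0,0)$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{npr}
Let $\delta<\omega_1\leq\lambda$. Then $\NPr^\delta(\lambda)$ holds if and only
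if there is an $\cN_\delta$--set of size $\lambda$.
\end{lemma}

\begin{proof}
Given an $\cN_\delta$--set, form the model with one relation for each length
and color. We show by induction on $r(\bar a)$ that $1+\rk(w)\leq r(\bar a)$
whenever $\bar a$ enumerates $w$ and $|w|\geq2$. Let $\bar a$ have color
$(r,i,j)$. If $r=0$, then $b=a_i$ is the only point for which $\bar a[i/b]$ is
a tuple of this color, so $\rk(w)=-1$. If $r=1+\zeta$ and
$\rk(w)\geq\zeta+1$, then there is $b$ as in $(\odot)$ with
$\rk(w\cup\{b\})\geq\zeta$, against the inductive hypothesis. Thus
$1+\rk(w)<\delta$ for pairs, and hence $1+\rk(w)\leq\delta$ for singletons.

Conversely, let $\bbM$ witness $\NPr^\delta(\lambda)$. For each tuple $\bar a$,
with range $w$, put $r=1+\rk(w)$ and choose $\theta,i$ witnessing that the rank
of $w$ is not larger. Let $j$ code $\theta$. If $r=0$, let $j$ also code the
index of $a_i$ in an enumeration of the countable set
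$\{b:\bbM\models\theta(\bar a[i/b])\}$, where the enumeration depends only on
the set. The colors $(r,i,j)$ satisfy $(\odot)$, even for tuples of length 1.
Divide $\lambda$ according to the colors of points. Inside one piece all pairs
have $r<\delta$ by $(\odot)$, and hence so do all longer tuples.

Therefore $\lambda=\bigcup_{n<\omega}\lambda_n$, where each cardinal
$\lambda_n$ carries an $\cN_\delta$--coloring. Color a tuple from $\lambda$ as
in the first $\lambda_n$ containing it, and (for length at least 2) code this
$n$ into $j$. If $\bar a$ and $\bar a[i/b]$ have the same $n$, then so does
$\bar a\conc b$. Hence $(\odot)$ is preserved.
\end{proof}

The next lemma is the usual way of characterizing $\aleph_\alpha$ in
infinitary logic.

\begin{lemma}
\label{aleph}
For $\alpha<\omega_1$ there is a hereditary class $\cS_\alpha$ such that, in
every forcing extension, the largest size of an $\cS_\alpha$--set is
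$\aleph_\alpha$.
\end{lemma}

\begin{proof}
In $\cS_0$ distinct points have distinct colors from $\omega$. In
$\cS_{\alpha+1}$ the colors code a linear order and, for each $b$, an
$\cS_\alpha$--coloring of the predecessors of $b$. (The color of $\bar a$
relative to $b$ is stored in the color of $\bar a\conc b$.) For limit $\alpha$
the colors code a function $g$ into $\alpha$ and an $\cS_\beta$--coloring of
each $g^{-1}\{\beta\}$. All these demands concern finite subsets. The assertion
follows by induction, since a linear order in which each point has at most
$\aleph_\alpha$ predecessors has size at most $\aleph_{\alpha+1}$.
\end{proof}

\subsection{The non-disjointness rank}
\begin{definition}
\label{nddef}
Let $T\subseteq{}^{\omega>}2$ be a tree without maximal nodes and let
$2\leq\iota<\omega$. The set $\bM$ consists of all $\bmm=(\ell,u,\bar g)$ such
that
\begin{itemize}
\item $u\subseteq{}^\ell2$, $|u|\geq2$, and
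$g_i:u^{\langle2\rangle}\longrightarrow{}^\ell2$ for $i<\iota$;
\item for each $(\eta,\nu)\in u^{\langle2\rangle}$, the $2\iota$ sequences
$g_i(\eta,\nu),g_i(\nu,\eta)$ are distinct;
\item $\bmm$ has a {\em realization}, that is, there are
$\eta\vtl F(\eta)\in\can$ and $g_i(\eta,\nu)\vtl G_i(\eta,\nu)\in\lim(T)$ with
$F(\eta)+F(\nu)=G_i(\eta,\nu)+G_i(\nu,\eta)$ for all $i,\eta,\nu$.
\end{itemize}
We say that $\bn=(\ell',u',\bar g')$ {\em extends\/} $\bmm$ if
$\ell'\geq\ell$, $u=\{\eta\rest\ell:\eta\in u'\}$, and
$g_i'(\eta,\nu)\rest\ell=g_i(\eta\rest\ell,\nu\rest\ell)$ whenever
$\eta\rest\ell\neq\nu\rest\ell$. The extension {\em splits\/} $\eta\in u$ if at
least two members of $u'$ extend $\eta$.

Always $\ndrk(\bmm)\geq0$, and limit stages are treated as usual. We have
$\ndrk(\bmm)\geq\zeta+1$ if every $\eta\in u$ is split by some extension $\bn$
with $\ndrk(\bn)\geq\zeta$. Finally,
$\ndrk(T)=\sup\{\ndrk(\bmm):\bmm\in\bM\}$.
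\end{definition}

This is the rank of \cite[Section 2.2]{RoSh:1170} for the constant sequence
$\bar T=\langle T,T,\ldots\rangle$. The approximations used there also record
indices of trees. For a constant sequence these do not affect the rank, since
an extension can inherit the old indices and use $0$ for new pairs. We need two
facts from \cite[Lemma 2.13(8), Proposition 2.15]{RoSh:1170}. Restricting
$\bmm$ to a subset of $u$ with at least two elements does not lower its rank.
Also, $\ndrk(T)<\omega_1$ if and only if $\lim(T)$ has no perfect
$\iota$--family.

\section{A graph and forcing its cliques}
Fix hereditary classes $\cK_\iota$ for $2\leq\iota<\omega$, and an integer
$N\geq2$. We will use $N>2$ only in Theorem \ref{two}.

\begin{definition}
\begin{enumerate}
\item A {\em step\/} is $\sigma=(\iota,A,A',\varphi_0,\ldots,\varphi_{N-1})$,
where $A,A'\in\cK_\iota$ have integers as their universes and each
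$\varphi_j:A\longrightarrow A'$ is an embedding. We call $\iota,A,A'$ the {\em
tag}, {\em source\/} and {\em target\/} of $\sigma$. The step is {\em idle\/}
if $A=A'$ and every $\varphi_j$ is the identity.
\item A {\em letter\/} is a pair $(\sigma,a)$, where $\sigma$ is a step and
$a$, the {\em point\/} of the letter, belongs to the target of $\sigma$.
\item Enumerate the countably many pairs $(\iota,A)$ as in (1). Let $L_n$ be
the finite set of letters for which $(\iota,A)$ and $(\iota,A')$ are among the
first $n+1$ pairs. Put $Z=\prod_{n<\omega}L_n$, a compact space.
\item Sequences of letters $x,y$ are {\em joined at $n$\/} if
\[x(n)=(\sigma,a),\ \ y(n)=(\sigma,b),\ \ x(n+1)=(\sigma',a'),\ \
y(n+1)=(\sigma',b'),\]
where $a\neq b$, the steps $\sigma,\sigma'$ have the same tag, the target of
$\sigma$ is the source of $\sigma'$, and one of the embeddings of $\sigma'$
sends $(a,b)$ to $(a',b')$.
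\item A pair $e=\{x,y\}\subseteq Z$ is an {\em edge\/} if for some $n$ the
sequences $x,y$ are joined at every $m\geq n$. The least such $n$ is $n(e)$,
and the tag of $x(n(e))$ is $\iota(e)$. A {\em clique\/} is a set with at
least two elements, all of whose pairs are edges.
\end{enumerate}
\end{definition}

Being joined at $m$ is a clopen condition. So for each $n$, the pairs $(x,y)$
that form an edge with $n(\{x,y\})=n$ make up a closed subset of $Z^2$. All
edges of a clique have the same value $\iota(e)$, the {\em tag\/} of the clique.

\begin{lemma}
\label{helly}
Assume $N=2$. Let $w$ be a finite clique and let $n\geq n(e)$ for all
$e\in[w]^2$. Then the letters $x(n)$, $x\in w$, have a common step and distinct
points. The coloring of $w$ pulled back from the target of this step does not
depend on $n$. Consequently, every clique with tag $\iota$ is a
$\cK_\iota$--set.
\end{lemma}

\begin{proof}
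The first assertion is immediate. For $x\in w$ let $S_x$ be the set of $j<2$
such that the $j$-th embedding of the step at $n+1$ sends the point of $x(n)$
to the point of $x(n+1)$. These subsets of $\{0,1\}$ pairwise intersect, so
they have a common element. Thus a single embedding moves all the points, and
the colorings obtained at $n$ and at $n+1$ are equal. It follows that the
colorings of the finite subcliques of any clique cohere.
\end{proof}

\begin{theorem}
\label{force}
Suppose that there is a $\cK_\iota$--set of infinite size $\lambda$. Then there
are a Knaster forcing $\bbP$ of size $\lambda$ and $\lambda$ dense subsets of
$\bbP$ such that any filter meeting them yields a clique of size $\lambda$
with tag $\iota$. If $\lambda\leq\con$, then $\bbP$ is $\sigma$--$N$--linked.
\end{theorem}

\begin{proof}
Regard $\lambda$ as a $\cK_\iota$--set. A condition is
$p=(u,n,\langle\eta_\alpha:\alpha\in u\rangle,c)$, where $u\subseteq\lambda$ is
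finite and nonempty, $\eta_\alpha\in\prod_{m\leq n}L_m$,
$c:[u]^2\longrightarrow n+1$, and
\begin{enumerate}
\item[$(\oplus)_1$] the letters $\eta_\alpha(n)$ have a common step with tag
$\iota$, and the map sending $\alpha$ to the point of $\eta_\alpha(n)$ is an
isomorphism from $u$ onto the target of this step;
\item[$(\oplus)_2$] $\eta_\alpha,\eta_\beta$ are joined at $m$ whenever
$c(\{\alpha,\beta\})\leq m<n$.
\end{enumerate}
A stronger condition is obtained by increasing $u$ and $n$ and extending the
functions $\eta_\alpha$ and $c$.

\begin{claim}
\label{amal}
Let $p_0,\ldots,p_{N-1}$ have the same $n$ and the same step at $n$. Suppose
that their sequences $\eta_\alpha$ and their functions $c$ agree wherever two
of them are defined. Then for any $n_*<\omega$ and any finite $v$ with
$\bigcup_ju^{p_j}\subseteq v\subseteq\lambda$, they have a common upper bound
$q$ with $u^q=v$ and $n^q>n_*$.
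\end{claim}

\begin{proof}[Proof of the Claim]
Let $f_j:u^{p_j}\longrightarrow A$ be the isomorphisms from $(\oplus)_1$. They
agree on overlaps. Take an isomorphism $f:v\longrightarrow A'$, where $A'$ has
universe $|v|$, and put
\[\sigma=(\iota,A,A',f\circ f_0^{-1},\ldots,f\circ f_{N-1}^{-1}).\]
Choose $n^q>n,n_*$ so that the letters with step $\sigma$ are in $L_{n^q}$. For
$\alpha\in u^{p_j}$ and $n<m<n^q$, let $\eta_\alpha(m)$ have the idle step on
$A$ with tag $\iota$, and the point $f_j(\alpha)$. For the remaining
$\alpha\in v$ choose $\eta_\alpha\rest n^q$ arbitrarily. Put
$\eta_\alpha(n^q)=(\sigma,f(\alpha))$ for all $\alpha\in v$, and give $c$ the
value $n^q$ on all new pairs. A pair from $u^{p_j}$ is joined at $n^q-1$ by
$f\circ f_j^{-1}$, and at $m\in[n,n^q-1)$ by the identity. So $q$ is as
required.
\end{proof}

The Claim and the $\Delta$--system lemma give the Knaster property. If
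$\lambda\leq\con$, view the conditions as finite partial functions on
$\lambda\cup[\lambda]^2$. Then $(*)$ and the Claim show that $\bbP$ is
$\sigma$--$N$--linked. Taking all $p_j$ equal, we see that the sets
$\{p:\alpha\in u^p,\ n^p>n_*\}$ are dense. A filter meeting them determines
$x_\alpha=\bigcup_p\eta^p_\alpha\in Z$ for $\alpha<\lambda$. By $(\oplus)_1$
and $(\oplus)_2$ these are distinct and form a clique with tag $\iota$.
\end{proof}

\section{Closed sets of prescribed rank}
We keep the notation of Section 3. If $e\subseteq Z$ has one or two elements
and is not an edge, put $\iota(e)=1$. For all $e\subseteq Z$ with
$1\leq|e|\leq2$ let $W_e=\{(e,s):s<\iota(e)\}$, and let $W=\bigcup_eW_e$.

\begin{definition}
\label{Bdef}
The {\em $k$-th trace\/} of $x\in Z$ is $x\rest(k+1)$. The $k$-th trace of
$(e,s)\in W$ consists of the set $\{x\rest(k+1):x\in e\}$ and a mark. The mark
is $(n(e),s)$ if $s>0$ and $n(e)<k$, and it is $0$ otherwise. Traces of members
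of $Z$ are regarded as different from traces of members of $W$.

For each $k$ there are finitely many $k$-th traces. Divide $\omega$ into
consecutive intervals $J_0,J_1,\ldots$, where $J_k$ has one coordinate for each
$k$-th trace. We speak accordingly of {\em $Z$--coordinates\/} and {\em
$W$--coordinates}. For $p\in Z\cup W$ let $\hat p\in\can$ have exactly one 1 in
each $J_k$, placed at the $k$-th trace of $p$. Put
\[B=\{\hat x+\hat t: t\in W_e\mbox{ and }x\in e\mbox{ for some }e\},\qquad
T=\{b\rest\ell:b\in B,\ \ell<\omega\}.\]
\end{definition}

Distinct members of $Z\cup W$ have distinct $k$-th traces for all large $k$, so
the vectors $\hat p$ are linearly independent. For an edge $e$ we have:
\begin{enumerate}
\item[$(\boxtimes)$] the members of $W_e$ have equal $k$-th traces if
$k\leq n(e)$, and pairwise different $k$-th traces if $k>n(e)$.
\end{enumerate}

\begin{lemma}
The set $B$ is closed, so $B=\lim(T)$.
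\end{lemma}

\begin{proof}
Consider points $\hat x_m+\hat t_m$ of $B$, where $t_m=(e_m,s_m)$ and
$e_m=\{x_m,y_m\}$. Passing to a subsequence, assume that $x_m\to x$ and
$y_m\to y$, and that one of the following cases holds. Put $e=\{x,y\}$.

If all $s_m$ are $0$, or if $n(e_m)\to\infty$, let $t=(e,0)$. If $s_m=s>0$ and
$n(e_m)=n$ are constant, then $e$ is an edge, $n(e)=n$, and
$\iota(e)=\iota(e_m)$ for large $m$. In this case let $t=(e,s)$. Either way,
each trace of $t_m$ is eventually that of $t$. So the subsequence converges to
$\hat x+\hat t\in B$.
\end{proof}

Membership in $T$ is a $\Sigma^1_1$ statement about the countable data defining
$Z$. Hence the construction gives the same tree in every forcing extension, and
the lemmas below apply there too.

\begin{lemma}
\label{diff}
\begin{enumerate}
\item If $e=\{x,y\}\in[Z]^2$, then
$B\cap(B+\hat x+\hat y)=\{\hat z+\hat t:z\in e,\ t\in W_e\}$. This set has
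$2\iota(e)$ elements.
\item If $d\neq0$ and $|B\cap(B+d)|\geq4$, then for some edge $e=\{x,y\}$
either
\begin{itemize}
\item $d=\hat x+\hat y$ (we call $d$ {\em plain over $e$}), or
\item $d\in\{\hat t+\hat t',\ \hat t+\hat t'+\hat x+\hat y\}$ for distinct
$t,t'\in W_e$, and $B\cap(B+d)=\{\hat x,\hat y\}+\{\hat t,\hat t'\}$ (we call
$d$ {\em stray over $e$}).
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from linear independence. For (2), write
$d=(\hat z+\hat t)+(\hat z'+\hat t')$ with $z\in e$, $t\in W_e$, $z'\in e'$,
$t'\in W_{e'}$. If $t=t'$, use (1). Otherwise $B\cap(B+d)$ is contained in
$\{\hat x+\hat t:x\in e\}\cup\{\hat x+\hat t':x\in e'\}$. So it equals this
set, $|e|=|e'|=2$, and adding $d$ exchanges the two halves. The two halves then
have equal sums, which gives $e=e'$. Since $|W_e|\geq2$, $e$ is an edge.
\end{proof}

By a {\em difference\/} of $Y$ we mean a sum of two distinct members of $Y$.
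The next lemma is a variant of \cite[Lemma 2.3]{RoRy18}.

\begin{lemma}
\label{shape}
If $Y$ is a 2--family for $B$ and $|Y|\geq2$, then one of the following holds.
\begin{enumerate}
\item[(a)] $Y$ is a translation of $\{\hat x:x\in w\}$ for a clique $w$.
\item[(b)] $Y$ has four elements, and their sum is $0$.
\item[(c)] Some difference of $Y$ is stray over an edge $e=\{x,y\}$, and all
differences of $Y$ lie in the span of
$\{\hat x+\hat y\}\cup\{\hat t:t\in W_e\}$.
\end{enumerate}
Clause (c) holds whenever $Y$ has a stray difference. The infinite
$\iota$--families for $B$ are exactly the translations of the sets
$\{\hat x:x\in w\}$, where $w$ is an infinite clique with tag at least $\iota$.
\end{lemma}

\begin{proof}
Suppose that $\rho_0,\rho_1\in Y$ and $\rho_0+\rho_1$ is stray over $e$. For
$\rho\in Y$, one of $\rho+\rho_0$, $\rho+\rho_1$ involves some $\hat t$ with
$t\in W_e$, and so it is stray over $e$. This gives (c).

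Suppose that all differences are plain, and fix $\rho_0\in Y$. The differences
$\rho+\rho_0$ correspond to distinct edges. Any two of these edges meet, since
the sum of the two differences is plain. So either they have a common vertex,
which gives (a), or they are the three sides of a triangle, which gives (b).

In cases (b) and (c) the set $Y$ is finite, so the last assertion follows from
Lemma \ref{diff}(1).
\end{proof}

\begin{theorem}
\label{main}
Let $\langle\delta_\iota:2\leq\iota<\omega\rangle$ and
$\langle\vare_\iota:2\leq\iota<\omega\rangle$ be non-increasing sequences of
countable ordinals with $\delta_\iota\leq\vare_\iota$ and $\vare_\iota>0$. Then
there is a tree $T\subseteq{}^{\omega>}2$ without maximal nodes such that the
following hold in ${\mathbf V}$ and in every forcing extension, for all
$\iota$ and all uncountable $\lambda$.
\begin{enumerate}
\item $\ndrk(T)=\vare_\iota$. In particular, $\lim(T)$ has no perfect
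$\iota$--family.
\item If $\lim(T)$ has an $\iota$--family of size $\lambda$, then
$\NPr^{\delta_\iota}(\lambda)$.
\item If $\NPr^{\delta_\iota}(\lambda)$, then a Knaster forcing of size
$\lambda$ adds an $\iota$--family of size $\lambda$ for $\lim(T)$. This forcing
is $\sigma$--linked if $\lambda\leq\con$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use Definition \ref{Bdef} with $N=2$ and
$\cK_\iota=\cN_{\delta_\iota}\cup\cD_{\vare_\iota}$. Every infinite
$\cK_\iota$--set is an $\cN_{\delta_\iota}$--set. Otherwise all finite
supersets of some finite subset would be in $\cD_{\vare_\iota}$, giving an
infinite decreasing sequence of ordinals. Now (2) follows from Lemmas
\ref{shape}, \ref{helly} and \ref{npr}, because the $\delta_\iota$ do not
increase. Clause (3) follows from Lemma \ref{npr}, Theorem \ref{force} and
Lemma \ref{shape}.

We turn to (1). Fix $\iota$. In the first three claims,
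$\bmm=(\ell,u,\bar g)\in\bM$ and $k$ is such that $\ell-1\in J_k$. The range of
$F$ in a realization of $\bmm$ is an $\iota$--family. Also, a realization of an
extension of $\bmm$ restricts to a realization of $\bmm$, for any choice of one
node above each $\eta\in u$.

\begin{claim}
\label{level}
In any realization of $\bmm$, if $F(\eta)+F(\nu)$ is plain or stray over $e$,
then $n(e)<k$. It is stray if and only if $\eta+\nu$ has a 1 at some
$W$--coordinate.
\end{claim}

\begin{proof}[Proof of the Claim]
By Lemma \ref{diff}, and since $\iota\geq2$, the witnesses
$G_i(\eta,\nu),G_i(\nu,\eta)$ include $\hat x+\hat t$ and $\hat x+\hat t'$ for
some $x\in e$ and distinct $t,t'\in W_e$. In the stray case, $t,t'$ are the two
members of $W$ occurring in the difference. The witnesses are distinct below
$\ell$, so $\hat t\rest\ell\neq\hat t'\rest\ell$. By $(\boxtimes)$ we get
$n(e)<k$. The second assertion follows too, as plain differences vanish on all
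$W$--coordinates.
\end{proof}

So we may call a pair from $u$ plain or stray without naming a realization.

\begin{claim}
\label{stray}
If $|u|\geq3$ and some pair from $u$ is stray, then $\ndrk(\bmm)=0$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that some extension splits $\eta\in u$. We show that for each
$\nu\in u\setminus\{\eta\}$, the sum $\eta+\nu$ has exactly one 1 among the
$W$--coordinates in $J_k\cap\ell$.

Realize the extension, and let $Y$ be the resulting family. It satisfies Lemma
\ref{shape}(c) for an edge $e=\{x,y\}$, and all its stray differences are over
$e$. By Claim \ref{level}, $n(e)<k$, so $\hat x+\hat y$ is not zero below
$\ell$. Take distinct $\rho,\rho'\in Y$ extending $\eta$. Their sum vanishes
below $\ell$, so it equals $\hat t+\hat t'$ for distinct $t,t'\in W_e$ with
$\hat t\rest\ell=\hat t'\rest\ell$. By $(\boxtimes)$ we have $k=n(e)+1$, and
both $\hat t$ and $\hat t'$ vanish on $J_k\cap\ell$.

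Let $\rho''\in Y$ extend $\nu$. The differences $\rho+\rho''$ and
$\rho'+\rho''$ are of the same kind by Claim \ref{level}, and their sum is
$\hat t+\hat t'$. So both are stray, and on the $W$--coordinates they equal
$\hat t+\hat t''$ and $\hat t'+\hat t''$, in some order, for a third point
$t''\in W_e$. By Claim \ref{level}, $\hat t''$ differs from $\hat t$ below
$\ell$. By $(\boxtimes)$ this can happen only in $J_k$. Hence $\hat t''$ has its
1 in $J_k\cap\ell$, as needed.

If $\ndrk(\bmm)>0$, then this conclusion holds for all pairs from $u$. But the
three differences of three members of $u$ add up to zero, so they cannot each
have exactly one 1 in a given set of coordinates.
\end{proof}

Call a realization {\em regular\/} if $F(\eta)=\rho+\hat x_\eta$ for a fixed
$\rho$ and a clique $\{x_\eta:\eta\in u\}$. The tag of this clique is at least
$\iota$. Through Lemma \ref{helly}, a regular realization induces a coloring of
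$u$.

\begin{claim}
\label{plain}
Assume that $|u|\geq3$ and all pairs from $u$ are plain.
\begin{enumerate}
\item[(i)] If an extension of $\bmm$ splits some node, then all its
realizations are regular.
\item[(ii)] All regular realizations of $\bmm$ induce the same coloring of $u$.
\item[(iii)] If $\bmm$ has a regular realization and $\bar\eta$ enumerates
$u$, then $\ndrk(\bmm)\leq r(\bar\eta)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
(i)\quad Apply Lemma \ref{shape} to the realizing family $Y$. It has at least
three distinct plain differences, while the span in (c) contains only one plain
element. So (c) fails. Under (b), two of the four points would agree below
$\ell$, hence so would the other two, and $|u|\leq2$. Thus (a) holds.

\noindent(ii)\quad By Claim \ref{level}, all edges of the clique have
$n(e)\leq k-1$. So the traces $x_\eta\rest k$ are distinct. The interval
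$J_{k-1}$ lies below $\ell$, and on it $\eta+\nu$ has 1's exactly at
$x_\eta\rest k$ and $x_\nu\rest k$. Using two different $\nu$'s, we recover
$x_\eta\rest k$ from $\bmm$ alone. By Lemma \ref{helly}, the letters
$x_\eta(k-1)$ determine the coloring.

\noindent(iii)\quad We use induction on $r=r(\bar\eta)$, for all $\bmm$ at
once. Let $\bar\eta$ have color $(r,i,j)$, and suppose that
$\ndrk(\bmm)\geq r+1$. Take an extension $\bn$ which splits $\eta_i$ and has
rank at least $r$. Restricting $\bn$, we may assume that $\eta_i$ has exactly
two extensions and every other node has one. By (i), $\bn$ has a regular
realization. Enumerate its clique as $\bar x\conc y$, where both $\bar x$ and
$\bar x[i/y]$ lie over $\bar\eta$. By (ii) these two tuples have color
$(r,i,j)$, so $r(\bar x\conc y)<r$ by $(\odot)$. The inductive hypothesis gives
$\ndrk(\bn)<r$, a contradiction.
\end{proof}

Suppose that $|u|\geq3$ and $\ndrk(\bmm)>0$. By Claims \ref{stray} and
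\ref{plain}(i), $\bmm$ has a regular realization, with some tag
$\iota'\geq\iota$. In $\cK_{\iota'}$ all tuples of length at least 3 have
$r<\vare_{\iota'}\leq\vare_\iota$. By Claim \ref{plain}(iii), then,
$\ndrk(\bmm)<\vare_\iota$ whenever $|u|\geq3$. It follows that
$\ndrk(\bmm)\leq\vare_\iota$ when $|u|=2$. Thus $\ndrk(T)\leq\vare_\iota$.

For the other inequality, call a finite clique $w$ {\em settled\/} if, from
some place on, all its members use the idle step with tag $\iota$ on one
$A\in\cD_{\vare_\iota}$ with $|A|=|w|$. Let $\gamma(w)$ be the last ordinal
$\gamma_{|A|}$ of $A$. For large $\ell$ we obtain $\bmm(w,\ell)\in\bM$ by
restricting to $\ell$ the points $\hat x$, $x\in w$, and the witnesses
$\hat x+\hat t$, where $t=(\{x,y\},i)$ for the $i$-th witness of $(x,y)$.

\begin{claim}
If $w$ is settled, then $\ndrk(\bmm(w,\ell))\geq\gamma(w)$.
\end{claim}

\begin{proof}[Proof of the Claim]
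We use induction on $\gamma(w)$. Let $\beta<\gamma(w)$ and $x\in w$. Take
$A'\in\cD_{\vare_\iota}$ with one more point than $A$, whose sequence of
ordinals is that of $A$ followed by $\beta$. Every injection from $A$ to $A'$
is an embedding. Choose two of them, $\varphi_0$ and $\varphi_1$, which differ
exactly at the eventual point of $x$.

Fix a large $n$. Keep the members of $w$ unchanged through $n$, continue them
by the step $(\iota,A,A',\varphi_0,\varphi_1)$, and then by idle steps, moving
the points along the embeddings. Then $x$ has two continuations and every other
member has one. They form a settled clique $w'$ with $\gamma(w')=\beta$. The
continuations of each edge $e\subseteq w$ have the same values $n(e)$ and
$\iota(e)$ as $e$, so all the relevant traces up to the $n$-th are unchanged.
Since $n$ is large, $\bmm(w',\ell')$ extends $\bmm(w,\ell)$ and splits
$\hat x\rest\ell$ for large $\ell'$. Its rank is at least $\beta$ by the
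inductive hypothesis.
\end{proof}

The two-element member of $\cD_{\vare_\iota}$ gives a settled clique with
$\gamma(w)=\vare_\iota$. So $\ndrk(T)\geq\vare_\iota$, and the proof is
complete.
\end{proof}

\section{Stronger chain conditions}
We now show that ``$\sigma$--linked'' in Theorem \ref{main} cannot be improved
to ``$\sigma$--3--linked'', whatever Borel set is used. Graphs are symmetric
relations on $\can$.

\begin{theorem}
\label{iter}
Let $\bbP$ be the limit of a finite support iteration
$\langle\bbP_\gamma,\dot\bbQ_\gamma:\gamma<\Theta\rangle$. Assume one of the
following.
\begin{enumerate}
\item[(A)] Each $\dot\bbQ_\gamma$ is forced to be $\sigma$--$n$--linked for all
$n$, and $\lambda=(2^{\aleph_0})^+$.
\item[(B)] Each $\dot\bbQ_\gamma$ is forced to be $\sigma$--3--linked, and
$\lambda=(2^{\aleph_1})^+$.
\end{enumerate}
(Here $\lambda$ is computed in the ground model.) Then $\bbP$ forces that every
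analytic graph with a clique of size $\lambda$ has a perfect clique.
\end{theorem}

\begin{proof}
Let $\kappa=\omega_1$ in case (A) and $\kappa=\omega_2$ in case (B), so that
$\lambda=(2^{<\kappa})^+$. For an integer $k$ write $k^-=\lfloor k/2\rfloor$.

A {\em pattern\/} $\pi$ consists of integers $d\geq2$ and $\ell$, distinct
$\eta_i\in{}^\ell2$ for $i<d$, and $z_{ij}\in{}^\ell\omega$ for $i<j<d$. A
pattern $\pi'$ {\em doubles\/} $\pi$ if $d'=2d$, $\eta_{k^-}\vtl\eta'_k$ for
$k<2d$, and $z_{k^-m^-}\vtl z'_{km}$ whenever $k^-<m^-$. Let an analytic graph
be the projection of a tree $S$ on $2\times2\times\omega$. Say that $\pi$ {\em
fits\/} $S$ if all $(\eta_i,\eta_j,z_{ij})$ are in $S$. An infinite sequence of
fitting patterns, each doubling the previous one, produces a perfect clique. So
if there is no perfect clique, then some function $r$ from the fitting patterns
to $\omega_1$ strictly decreases under doubling.

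Suppose that $p^*\in\bbP$ forces the theorem to fail. Fix names
$\dot S,\dot r$ as above, names $\dot x_\alpha$ for distinct reals
($\alpha<\lambda$), and names $\dot z_{\alpha\beta}$ such that $p^*$ forces
$(\dot x_\alpha,\dot x_\beta,\dot z_{\alpha\beta})\in\lim(\dot S)$ for
$\alpha<\beta<\lambda$. Given a pattern $\pi$, let $\tau_{ij}(\alpha,\beta)$ be
the statement
\[\eta_i\vtl\dot x_\alpha\ \wedge\ \eta_j\vtl\dot x_\beta\ \wedge\
z_{ij}\vtl\dot z_{\alpha\beta}.\]
An increasing tuple $\bar a$ of length $d$ from $\lambda$ {\em admits\/}
$(\pi,\zeta)$ if some condition above $p^*$ forces $\dot r(\pi)=\zeta$ and
$\tau_{ij}(a_i,a_j)$ for all $i<j<d$. Each increasing tuple of length at least
2 admits some pair. By the ccc, only countably many pairs are ever admitted.

For each relevant $n$ fix names $\dot Q_{\gamma,n,m}$, $m<\omega$, for
$n$--linked sets covering $\dot\bbQ_\gamma$. Relative to $n$, a function
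$s:\dom(q)\longrightarrow\omega$ is a {\em shadow\/} of $q$ if $q\rest\gamma$
forces $q(\gamma)\in\dot Q_{\gamma,n,s(\gamma)}$ for all $\gamma\in\dom(q)$. We
use two standard facts, both proved by induction on $\Theta$. The conditions
having a shadow are dense. Any $n$ conditions with pairwise compatible shadows
have a common upper bound.

Take a large $\chi$. Let ${\mathfrak A}$ expand $(H(\chi),\in)$ by constants
for $\lambda$, the iteration, $p^*$ and the above names and sequences of names,
and by Skolem functions. Let $M$ be an elementary submodel of a larger
$H(\chi')$ such that ${\mathfrak A}\in M$, $|M|=2^{<\kappa}$, and $M$ is closed
under sequences of length less than $\kappa$. Fix
$\alpha^*\in(\sup(M\cap\lambda),\lambda)$. By induction on $\xi<\kappa$ define
\[K_\xi^+={\rm Hull}^{\mathfrak A}\big(\{\alpha_{\xi'}:\xi'<\xi\}\cup
\{\alpha^*\}\big),\qquad K_\xi=K_\xi^+\cap M,\]
and choose $\alpha_\xi\in M$ with the same ${\mathfrak A}$--type over $K_\xi$ as
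$\alpha^*$. This is possible because that type belongs to $M$. The sequence
$\langle\alpha_\xi:\xi<\kappa\rangle$ is increasing. There is an
${\mathfrak A}$--elementary map $h_\xi:K_\xi^+\longrightarrow K_{\xi+1}$ which
fixes $K_\xi$ pointwise and sends $\alpha^*$ to $\alpha_\xi$. Being injective,
it maps $K_\xi^+\setminus M$ into the {\em layer\/}
$K_{\xi+1}\setminus K_\xi$ of $\alpha_\xi$. The layers are pairwise disjoint.

A {\em block\/} is an increasing tuple of $\alpha_\xi$'s. Call $(\pi,\zeta)$
{\em frequent\/} if for every $\xi<\kappa$ it is admitted by a block above
$\alpha_\xi$. There is $\xi^*<\kappa$ such that every pair admitted by a block
above $\alpha_{\xi^*}$ is frequent. Fix a frequent pair $(\pi,\zeta)$ with the
least possible $\zeta$. From now on $d$ and $\tau_{ij}$ refer to this $\pi$, and
all blocks lie above $\alpha_{\xi^*}$. Shadows are taken relative to $n=4d^2$ in
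case (A) and $n=3$ in case (B).

\begin{claim}
\label{mix}
Let $I$ be a set of ordinals, $|I|\leq\aleph_1$. For $\nu\in I$ let
$\bar a^\nu$ be a block of length $d$, with $\bar a^\nu$ entirely below
$\bar a^\mu$ when $\nu<\mu$. Let $q^\nu$ force $\tau_{ij}(a^\nu_i,a^\nu_j)$ for
all $i<j<d$. For $\nu<\mu$ and $j<d$ put
\[\Phi_j^{\nu\mu}=\bigwedge_{i<j}\tau_{ij}(a_i^\nu,a_j^\mu).\]
Then $I$ can be divided into countably many pieces with the following property.
Given at most $n$ items, each a condition $q^\nu$ or a statement
$\Phi_j^{\nu\mu}$, with all upper indices from one piece, some condition lies
above the given conditions and forces the given statements.
\end{claim}

\begin{proof}[Proof of the Claim]
We may assume that $q^\nu$ has a shadow $s^\nu$. Write $h_j^\nu$ for $h_\xi$,
where $a_j^\nu=\alpha_\xi$. Viewing functions as sets of pairs, define finite
functions
\[s_j^\nu=(h_j^\nu)^{-1}[s^\nu]\quad\mbox{ and }\quad
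s_j^{\nu\mu}=h_j^\mu[s_j^\nu]\quad(\nu<\mu).\]
Say that a finite function $s$ {\em supports\/} a statement if for every finite
$F\subseteq\Theta$, some condition forcing the statement has a shadow $t$ with
$t\rest F\subseteq s$.

First we check that $s_j^{\nu\mu}$ supports $\Phi_j^{\nu\mu}$. The range $K$ of
$h_j^\nu$ is an elementary submodel of ${\mathfrak A}$ containing
$a_0^\nu,\ldots,a_j^\nu$ and the finite set $s^\nu\cap K$. This finite set
supports $\bigwedge_{i<j}\tau_{ij}(a_i^\nu,a_j^\nu)$. Otherwise there would be a
counterexample $F\in K$. But then $F\subseteq K$, and $q^\nu$ works for $F$. Now
apply the elementary map $h_j^\mu\circ(h_j^\nu)^{-1}$. It fixes $a_i^\nu$ for
$i<j$, sends $a_j^\nu$ to $a_j^\mu$, and sends $s^\nu\cap K$ to $s_j^{\nu\mu}$.

Next divide $I$ into countably many pieces so that, within a piece,
\begin{enumerate}
\item[$(\circledast)_1$] the functions $s^\nu$ are pairwise compatible;
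\item[$(\circledast)_2$] for each $j$, the functions $s_j^\nu$ are pairwise
compatible;
\item[$(\circledast)_3$] if $\nu\neq\mu$, then $\dom(s^\nu)$ misses the layers
of all the $a_j^\mu$.
\end{enumerate}
The first two demands are arranged by $(*)$, since at most $\aleph_1$
coordinates are involved. For the third, note that each $\nu$ excludes only
finitely many $\mu$. For a set mapping with finite values, the domain is a
countable union of free sets \cite{BE}.

Within a piece, all the $s^\nu$ and $s_j^{\nu\mu}$ are pairwise compatible. To
see this, take $(\gamma,m)\in s_j^\nu$ and consider its image
$(h_j^\mu(\gamma),m)\in s_j^{\nu\mu}$. If $\gamma\in M$, then the image is
$(\gamma,m)$ itself and belongs to $s^\nu$. Such pairs are covered by
$(\circledast)_1$. If $\gamma\notin M$, call the image {\em new}; its coordinate
lies in the layer of $a_j^\mu$. Two new pairs with the same coordinate come from
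the same $\mu$ and $j$, so they agree by $(\circledast)_2$. If the coordinate of
our new pair belongs to $\dom(s^{\nu'})$, then $\nu'=\mu$ by $(\circledast)_3$.
Hence $\gamma\in\dom(s_j^\mu)$, and the values agree by $(\circledast)_2$ again.

Finally, given at most $n$ items, let $s$ be the union of the corresponding
functions $s^\nu$ and $s_j^{\nu\mu}$. Treat the statements one at a time. For
each, choose a condition which forces it and has a shadow $t$ with
$t\rest\dom(s)\subseteq s$, and replace $s$ by $s\cup t$. We end with at most
$n$ conditions with compatible shadows, and these have a common upper bound.
\end{proof}

\begin{claim}
\label{double}
There are a block $\langle b_k:k<2d\rangle$ and a condition $q\geq p^*$ which
forces $\dot r(\pi)=\zeta$ and forces $\tau_{k^-m^-}(b_k,b_m)$ whenever
$k^-<m^-$.
\end{claim}

\begin{proof}[Proof of the Claim]
Choose consecutive blocks $\bar a^\nu$, $\nu<\kappa$, admitting $(\pi,\zeta)$.
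\smallskip

\noindent{\sc Case (A)}:\quad Apply Claim \ref{mix} to conditions $q^\nu$
witnessing this. Take $\nu_0<\ldots<\nu_{2d-1}$ from one piece and put
$b_k=a^{\nu_k}_{k^-}$. The condition $q^{\nu_0}$ and the statements
$\Phi_{m^-}^{\nu_k\nu_m}$, $k<m<2d$, make at most $n$ items. They give the
required $q$.
\smallskip

\noindent{\sc Case (B)}:\quad Powers of $\omega_1$ below are ordinal powers. If
a set of order type $\omega_1^l$, $l<\omega$, is divided into countably many
pieces, then one piece has type $\omega_1^l$. This follows by induction on $l$,
cutting the set into $\omega_1$ intervals of type $\omega_1^{l-1}$.

By downward induction on $l\leq2d$ we choose $b_l<\ldots<b_{2d-1}$ and a set
$I_l\subseteq\omega_2$ of type $\omega_1^{l+1}$ whose blocks lie below these
$b_k$. We demand that for each $\nu\in I_l$ some $q^\nu\geq p^*$ forces
\begin{enumerate}
\item[(i)] $\dot r(\pi)=\zeta$, and $\tau_{ij}(a_i^\nu,a_j^\nu)$ for $i<j<d$;
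\item[(ii)] $\tau_{im^-}(a_i^\nu,b_m)$ whenever $l\leq m<2d$ and $i<m^-$;
\item[(iii)] $\tau_{k^-m^-}(b_k,b_m)$ whenever $l\leq k<m<2d$ and $k^-<m^-$.
\end{enumerate}
Start with $I_{2d}=\omega_1^{2d+1}$. Given stage $l>0$, apply Claim \ref{mix} to
its conditions $q^\nu$, and take a piece of type $\omega_1^{l+1}$. Let $I_{l-1}$
consist of the first $\omega_1^l$ members of this piece, and let $\mu$ be the
next member. Put $j=(l-1)^-$ and $b_{l-1}=a_j^\mu$.

For $\nu\in I_{l-1}$ use the three items $q^\nu$, $q^\mu$ and $\Phi_j^{\nu\mu}$.
The first secures all the old demands. The second secures the new instances of
(iii), through clause (ii) for $\mu$. The third secures the new instances of
(ii). This completes the induction, and any condition from stage $0$ is as
required.
\end{proof}

Extend the condition $q$ of Claim \ref{double} to decide a length $\ell'>\ell$
at which the reals $\dot x_{b_k}$ are distinct, and to decide all
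$\dot x_{b_k}\rest\ell'$ and $\dot z_{b_kb_m}\rest\ell'$. This gives a pattern
$\pi'$ which doubles $\pi$ and is forced to fit $\dot S$. Extend once more to
decide $\dot r(\pi')=\zeta'$. Then $\zeta'<\zeta$. But $(\pi',\zeta')$ is
admitted by a block above $\alpha_{\xi^*}$, so it is frequent. This contradicts
the choice of $\zeta$.
\end{proof}

The larger cardinal in case (B) is needed, even if 3 is replaced by a larger
integer.

\begin{theorem}
\label{two}
Assume ${\mathbf V}={\mathbf L}$ and let $3\leq N<\omega$. There is a closed set
$B\subseteq\can$ such that for each $\iota\geq2$:
\begin{enumerate}
\item in no forcing extension does $B$ have an $\iota$--family of size
$\aleph_3$, or a perfect one;
\item after adding $\aleph_2$ Cohen reals, some $\sigma$--$N$--linked forcing
adds an $\iota$--family of size $\aleph_2$ for $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cK$ consist of the finite sets whose colors code a linear order $<$ and
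functions $c(a,b)$ and $f(a,b,b')$ with values in $\omega$, subject to:
\begin{enumerate}
\item[$(\boxplus)$] for $b\neq b'$, the function $f(\cdot,b,b')$ is injective
on $\{a<b,b':c(a,b)=c(a,b')\}$.
\end{enumerate}
Let $B$ be given by Definition \ref{Bdef} for this $N$, with every $\cK_\iota$
equal to $\cK$.
\smallskip

\noindent(1)\quad Let $X$ be a clique, in any extension. The colors of a pair
$e$ do not change from $n(e)$ on, so $X$ inherits a linear order $<$ and a
function $c$. Fix distinct $y_0,\ldots,y_{N^2}\in X$. Let $D$ be the set of
$x\in X$ below all $y_i$ for which $c(x,y_i)$ does not depend on $i$. We show
that $D$ is countable.

For $x\in D$ choose $k$ with $k\geq n(e)$ for all pairs $e$ from
$\{x,y_0,\ldots,y_{N^2}\}$. Suppose that $x,x'\in D$ have the same $k$, and that
$x(l)=x'(l)$ for some $l\geq k$. For each $i$, one of $N$ embeddings joins
$x,y_i$ at $l$, and one joins $x',y_i$ at $l$. Two indices $i\neq i'$ give the
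same ordered pair of embeddings. So at $l+1$ the triples of points of
$(x,y_i,y_{i'})$ and of $(x',y_i,y_{i'})$ are embedded images of one triple. By
$(\boxplus)$, $x(l+1)=x'(l+1)$. Distinct members of a clique are eventually
different, so $(k,x(k))$ determines $x$. Thus $D$ is countable.

Suppose now that $|X|\geq\aleph_3$. At most $\aleph_2$ points of $X$ have fewer
than $\aleph_2$ predecessors, and at most $\aleph_1$ have countably many
successors. So there are $X_0<X_1$ in $X$ with $|X_0|=\aleph_2$ and
$|X_1|=\aleph_1$. Each $x\in X_0$ belongs to the set $D$ of some tuple from
$X_1$, which gives $|X_0|\leq\aleph_1$, a contradiction.

By Lemma \ref{shape} there is no $\iota$--family of size $\aleph_3$. A perfect
$\iota$--family would remain one after adding $\aleph_3$ Cohen reals, by
$\Pi^1_1$--absoluteness. So there is no perfect one either.
\smallskip

\noindent(2)\quad By Theorem \ref{force} and Lemma \ref{shape}, it suffices to
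find a $\cK$--set of size $\aleph_2$ in ${\mathbf L}$. A Kurepa tree gives
functions $g_\gamma:\omega_1\longrightarrow\omega$, $\gamma<\omega_2$, any two
of which agree only on a bounded set. From $\square_{\omega_1}$ we have
Todorcevic's function $\varrho:[\omega_2]^2\longrightarrow\omega_1$
\cite[Chapter 7]{To}. For it, the sets
$\{\alpha<\gamma:\varrho(\alpha,\gamma)\leq\xi\}$, $\xi<\omega_1$, are
countable, and for $\alpha<\beta<\gamma$,
\[\varrho(\alpha,\gamma)\leq\max\{\varrho(\alpha,\beta),\varrho(\beta,\gamma)\},
\quad
\varrho(\alpha,\beta)\leq\max\{\varrho(\alpha,\gamma),\varrho(\beta,\gamma)\}.\]
Put $c(\alpha,\gamma)=g_\gamma(\varrho(\alpha,\gamma))$ for $\alpha<\gamma$. Let
$\alpha<\beta<\gamma$. If $\varrho(\alpha,\gamma)$ exceeds
$\varrho(\beta,\gamma)$ and all the points where $g_\beta$ and $g_\gamma$ agree,
then $\varrho(\alpha,\beta)=\varrho(\alpha,\gamma)$ and
$c(\alpha,\beta)\neq c(\alpha,\gamma)$. Hence the sets in $(\boxplus)$ are
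countable, and a suitable $f$ exists.
\end{proof}

\section{Conclusions and Questions}

\begin{corollary}
Assume Martin's Axiom for $\sigma$--linked forcings, and let $T$ be as in
Theorem \ref{main}. For $\aleph_1\leq\lambda<\con$, the set $\lim(T)$ has an
$\iota$--family of size $\lambda$ if and only if $\NPr^{\delta_\iota}(\lambda)$.
\end{corollary}

\begin{proof}
Use Theorem \ref{main}(2,3) and the $\lambda$ dense sets of Theorem
\ref{force}.
\end{proof}

Problem 5.5 of \cite{RoSh:1170} asks whether $\vare\leq\ndrk(\bar T)$ and
$\NPr^\vare(\lambda)$ suffice for adding an $\iota$--family of size $\lambda$ by
ccc forcing. Problem 5.6 there asks whether $\ndrk(\bar T)$ can depend on
$\iota$. The answers are no and yes, respectively.

\begin{corollary}
For every non-increasing sequence
$\langle\vare_\iota:2\leq\iota<\omega\rangle$ of nonzero countable ordinals
there is a tree $T$ with $\ndrk(T)=\vare_\iota$ for all $\iota$, such that
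$\lim(T)$ has no uncountable 2--family in any forcing extension.
\end{corollary}

\begin{proof}
Take all $\delta_\iota=0$ in Theorem \ref{main}. An $\cN_0$--set has at most
one point, so $\NPr^0(\aleph_1)$ fails by Lemma \ref{npr}.
\end{proof}

Monotonicity is necessary here, since discarding the last function $g_i$ of an
approximation does not lower its rank. We can also fix the number of
translations on the scale of alephs.

\begin{corollary}
\label{exact}
For every non-increasing sequence
$\langle\alpha_\iota:2\leq\iota<\omega\rangle$ of countable ordinals there is a
closed $B\subseteq\can$ such that the following holds in every forcing
extension, for each $\iota$. A Knaster forcing, which is $\sigma$--linked if
$\aleph_{\alpha_\iota}\leq\con$, adds an $\iota$--family of size
$\aleph_{\alpha_\iota}$ for $B$. But $B$ has no $\iota$--family of size
$\aleph_{\alpha_\iota+1}$, and no perfect one.
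\end{corollary}

\begin{proof}
Take $N=2$ and $\cK_\iota=\cS_{\alpha_\iota}$, and apply Lemmas \ref{aleph},
\ref{helly}, \ref{shape} and Theorem \ref{force}. Perfect families are excluded
by adding Cohen reals, as in Theorem \ref{two}(1).
\end{proof}

\begin{corollary}
\label{three}
Assume GCH and fix $\iota\geq2$. In extensions by finite support iterations,
consider the $\iota$--families for Borel sets that have no perfect
$\iota$--family.
\begin{enumerate}
\item With $\sigma$--linked iterands, they can have size $\aleph_\alpha$ for any
$\alpha<\omega_1$.
\item With $\sigma$--$n$--linked iterands, for a fixed $n\geq3$, they have size
at most $\aleph_2$. This size can be attained if the ground model is
${\mathbf L}$.
\item With iterands that are $\sigma$--$n$--linked for all $n$, they have size
at most $\aleph_1$. This size is always attained.
\end{enumerate}
\end{corollary}

\begin{proof}
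For (1), add enough Cohen reals and use Corollary \ref{exact}. For Borel $B$
the relation $|(B+\rho)\cap(B+\rho')|\geq2\iota$ is analytic, so the upper
bounds follow from Theorem \ref{iter}. The examples come from Theorem
\ref{two} and from the ZFC example of \cite[Corollary 5.3]{RoSh:1170}.
\end{proof}

In particular, the bound $\aleph_2$ holds in the usual models of Martin's Axiom
for $\sigma$--3--linked forcings, and the bound $\aleph_1$ holds in those for
$\sigma$--centered forcings, however large the continuum is. Our example in (2)
used special features of the ground model, so we ask:

\begin{problem}
Does Martin's Axiom for $\sigma$--3--linked forcings, together with
$\con>\aleph_2$, imply that some Borel set has a 2--family of size $\aleph_2$
but no perfect one?
\end{problem}

Our trees differ from those of \cite[Theorem 4.4]{RoSh:1170}, and we have not
computed the rank of the latter \cite[Problem 5.4]{RoSh:1170}.

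\begin{problem}
For given $\vare$ and $\iota$, what is the least rank of a sequence of trees
with the controlled amalgamation property of
\cite[Definition 3.9]{RoSh:1170}?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BE}
N.~G. de Bruijn and P.~Erd\H{o}s, {\em A colour problem for infinite graphs and
a problem in the theory of relations}, Indag. Math. 13 (1951).

\bibitem{KbSh:802}
W.~Kubi\'s and S.~Shelah, {\em Analytic colorings}, Ann. Pure Appl. Logic 121
(2003), 145--161; arXiv:math/0212026.

\bibitem{RoRy18}
A.~Ros{\l}anowski and V.~Rykov, {\em Not so many non-disjoint translations},
arXiv:1711.04058.

\bibitem{RoSh:1138}
A.~Ros{\l}anowski and S.~Shelah, {\em Borel sets without perfectly many
overlapping translations}, arXiv:1806.06283.

\bibitem{RoSh:1170}
A.~Ros{\l}anowski and S.~Shelah, {\em Borel sets without perfectly many
overlapping translations, II}, arXiv:1909.00937.

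\bibitem{RoSh:1187}
A.~Ros{\l}anowski and S.~Shelah, {\em Borel sets without perfectly many
overlapping translations, III}, arXiv:2009.03471.

\bibitem{RoSh:1240}
A.~Ros{\l}anowski and S.~Shelah, {\em Borel sets without perfectly many
overlapping translations IV}, arXiv:2302.12964.

\bibitem{Sh:522}
S.~Shelah, {\em Borel sets with large squares}, Fund. Math. 159 (1999), 1--50;
arXiv:math/9802134.

\bibitem{To}
S.~Todorcevic, {\em Walks on ordinals and their characteristics}, Progress in
Mathematics 263, Birkh\"auser, Basel, 2007.

\end{thebibliography}

\end{document}
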